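\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\C}{\mathbb C}
\newcommand{\Pk}{\mathbb P}
\newcommand{\e}{\epsilon}
\newcommand{\w}{\wedge}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[The Poincar\'e--Lelong formula for a bundle morphism]
{A short proof of the Poincar\'e--Lelong formula for a bundle morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a holomorphic morphism $g\colon E\to F$ of Hermitian vector bundles,
Andersson attached a residue current $M^g$. He proved that it satisfies a
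Poincar\'e--Lelong type formula, is functorial, has non-negative integer
multiplicities, and admits a Siu type decomposition. We give a short proof
of this theorem in full. It rests on one explicit identity for a morphism of
line bundles, applied once to $g$ and once to the coordinates at a point.
Neither the structure theory of generalized cycles nor any convergence
theorem for Monge--Amp\`ere products is needed.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $\sigma\colon L\to L'$ is a non-zero holomorphic morphism of
Hermitian line bundles over a connected complex manifold $X$ of dimension
$n\ge1$, and let $D$ be its divisor. With $d^c=(\partial-\bar\partial)/4\pi i$
and $c=1+c_1$, the Poincar\'e--Lelong formula reads
\begin{equation}\label{pl}
dd^c\log|\sigma|^2=[D]+c(L)-c(L').
\end{equation}
Multiplication by the Segre forms $s=1/c$ of both bundles turns it into
\begin{equation}\label{pls}
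dd^c\big(\log|\sigma|^2\,s(L)s(L')\big)=[D]\,s(L)s(L')+s(L')-s(L).
\end{equation}

Andersson, \cite{A}, extended \eqref{pls} to any holomorphic morphism
$g\colon E\to F$ of Hermitian vector bundles. The role of the term with $[D]$
is then played by a closed current $M^g=M^g_0+\cdots+M^g_n$, supported on the
set $Z$ of points at which $g$ fails to be injective.

\begin{thm}[Andersson]\label{intro}
The form $s(\im g)$ on $X\setminus Z$, extended by zero, is locally integrable
on $X$, and
\begin{equation}\label{main}
dd^cW^g=M^g+\1_{X\setminus Z}\,s(\im g)-s(E)
\end{equation}
for a locally integrable form $W^g$ that is smooth outside $Z$.
\end{thm}

This is contained in the main result of that paper, \cite[Theorem~4.4]{A},
which also describes the singularities of $W^g$ and the functoriality,
multiplicities and fixed part of $M^g$. We restate the full result as
Theorem~\ref{full} and prove all nine parts of it.

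The original proof draws on the theory of generalized cycles and their
equivalence classes from \cite{AESWY}, on residue formulas for regular
embeddings and for direct sums, and on an inductive study of the fibres of a
proper mapping. Two later papers are close to ours. Andersson and L\"ark\"ang,
\cite{AL}, building on \cite{LRSW}, treat a larger class of singular metrics.
They show that the Segre forms of the metrics $|g\alpha|^2+\e|\alpha|^2$ on $E$
converge to $M^g+\1_{X\setminus Z}s(\im g)$. For this they use the convergence
theorems of \cite{ABW,Bl}, and for the multiplicities they enlarge the theory
in \cite{AESWY}. Andersson, L\"ark\"ang, Nkunzimana and Wulcan,
\cite[Section~4]{ALNW}, write $M^g$ as a direct image from the blow-up of
$\Pk(E)$. With the help of \cite{AESWY} they then express its multiplicities as
intersection numbers, which generalize the formulas of Henry--Merle and
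Kleiman--Thorup, \cite{HM,KT}, for the Buchsbaum--Rim multiplicity.

\smallskip
Our point is that the blow-up formula and the limit formula have direct proofs
of a few lines, and that the whole theorem follows from them with classical
tools only. Let $L_\e$ be $L$ with its squared norm multiplied by
$|\sigma|^2+\e$. The one computation we need is the identity of smooth forms
\begin{equation}\label{key}
s(L_\e)-s(L)=s(L)s(L')\,dd^c\log\big(|\sigma|^2c(L')+\e\,c(L)\big),
\end{equation}
in which one can let $\e\to0$ by dominated convergence. Applied to $g$, it
reduces the direct sum property to the Whitney formula. Applied to local
coordinates at $x$, it shows that a multiplicity at $x$ is an integral over a
compact effective cycle. Integrality and non-negativity can be read off from
this. Invariance follows from Stokes' theorem, and the Siu type decomposition
from a dimension count.

The two formulas themselves, \eqref{blow} and \eqref{limit} below, are thus due
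to \cite{ALNW} and \cite{AL}, and \eqref{degree} is a variant of the
intersection formulas in \cite{ALNW}. The potential $W^g$, and the idea of
pushing \eqref{pls} forward, come from \cite{A}. Limits of characteristic forms
for a morphism of line bundles go back to Harvey and Lawson, \cite{HL}; we have
not seen the closed formula \eqref{key} elsewhere. From the papers on $M^g$ we
take over definitions, but none of their results about $M^g$ is used.

\smallskip
Section~\ref{prel} lists the definitions and the classical facts that we need,
and Section~\ref{line} contains three lemmas. The main result is stated in
Section~\ref{def} and proved in Section~\ref{proofs}. Section~\ref{examples}
gives an example.

\section{Preliminaries}\label{prel}

Analytic spaces are reduced and of pure dimension, and bundles, morphisms and
mappings are holomorphic. A modification is a proper mapping that is
biholomorphic between the complements of nowhere dense analytic sets. We
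suppress pullbacks, and mostly also wedge signs. Forms of even degree commute,
and if the component of degree zero of such a form is positive, then its
inverse and its logarithm are given by finite power series.

\subsection{Classical facts}
We use the following standard theorems.

\smallskip\noindent
(P) \emph{Poincar\'e--Lelong.} Formula \eqref{pl}, and hence \eqref{pls}, holds
on any analytic space on which $\{\sigma=0\}$ is nowhere dense. The function
$\log|\sigma|^2$ is locally integrable, and $D$ is a combination of all the
irreducible components of $\{\sigma=0\}$ with positive integer coefficients.
See, e.g., \cite[Proposition~2.1]{AESWY}.

\smallskip\noindent
(R) \emph{Remmert.} If $\tau\colon V\to X$ is proper and $V$ is irreducible,
then $\tau(V)$ is an irreducible analytic set. The sets
$\{y;\ \dim_y\tau^{-1}(\tau(y))\ge d\}$ are analytic, and the generic fibre
dimension is $\dim V-\dim\tau(V)$. See \cite[Chapter~3]{Fi}.

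\smallskip\noindent
(S) \emph{Support theorem.} A closed current of order zero and bidimension
$(m,m)$ that is supported on an irreducible analytic set $V$ of dimension $m$
is a constant times $[V]$. See \cite[Corollary~III.2.14]{Dem}.

\smallskip\noindent
(H) \emph{Hironaka.} Given an analytic space and a coherent ideal sheaf with
nowhere dense zero set, there is a smooth modification on which the ideal is
locally generated by a monomial in suitable coordinates. It can be chosen
biholomorphic over the regular points outside the zero set. See \cite{Wl}.
We invoke (H) only for the two notions in Section~\ref{notions} whose
definitions ask for a manifold.

\smallskip
If $\tau$ is a modification, then $\tau_*1=1$. If $V$ is irreducible and
$\tau\colon V\to X$ is proper and surjective, then $\tau$ is a submersion
outside a nowhere dense analytic set. By Fubini's theorem, $\tau_*$ then
preserves local integrability of forms.

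\subsection{Segre forms}
Let $E$ be a Hermitian vector bundle, $p\colon\Pk(E)\to X$ the bundle of lines
in $E$, and $L\subset p^*E$ the tautological line bundle with the induced
metric. The Segre form is $s(E)=p_*s(L)$. By \cite[Proposition~6]{Mour} it is
the inverse of $\det(I+\frac{i}{2\pi}\Theta_E)$, so for orthogonal sums we have
the Whitney formula
\begin{equation}\label{whitney}
s(E\oplus E')=s(E)s(E').
\end{equation}

\subsection{Logarithmic type, generalized cycles and multiplicities}\label{notions}
A locally integrable form on $X$ is of \emph{logarithmic type} along an
analytic set $Z_0$ if it is smooth outside $Z_0$ and, locally on $X$, equals
$h_*\Gamma$. Here $h$ is a proper mapping from a manifold, $\Gamma$ is smooth
outside $h^{-1}Z_0$, and locally $\Gamma=\sum\theta_j\log|w_j|^2+\theta$ with
coordinates $w_j$, smooth closed forms $\theta_j$ and a smooth form $\theta$.

A \emph{generalized cycle} is a locally finite integer combination of currents
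$\tau_*\gamma$, where $\tau$ is a proper mapping from a manifold and $\gamma$
is a product of components of Chern forms.

Let $\mu$ be a current of bidimension $(m,m)$ and let $z$ be coordinates
centered at $x$. The \emph{multiplicity} $\mult_x\mu$ is the mass at $x$ of the
measure
\begin{equation}\label{multdef}
\lim_{\e\to0}\ \mu\w\big(dd^c\log(|z|^2+\e)\big)^m .
\end{equation}
This is the notion used in \cite{A,AESWY}. The limit exists for generalized
cycles by Lemma~\ref{mult} below. For a positive closed current one gets the
Lelong number.

\subsection{Monge--Amp\`ere residues}\label{ma}
Let $\phi\colon L\to F$ be a morphism from a line bundle to a Hermitian vector
bundle over a connected manifold $V$, with zero set $V'$. Let $f=\phi(e)$,
where $e$ is a local frame for $L$. Following \cite{A05,A}, put
\begin{equation}\label{rec}
T_0=1,\qquad T_k=dd^c\big(\log|f|^2\,\1_{V\setminus V'}T_{k-1}\big),\qquad
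\mathring M^\phi=\sum_{k\ge0}\1_{V'}T_k .
\end{equation}
If $\phi\equiv0$, then $\mathring M^\phi=1$. In the remaining case,
Lemma~\ref{residue} shows that the recursion makes sense and that the result
does not depend on $e$.

\section{Morphisms from a line bundle}\label{line}

\begin{lma}\label{reg}
Let $\sigma\colon L\to L'$ be a morphism of Hermitian line bundles on an
analytic space, with nowhere dense zero set and divisor $D$. Then \eqref{key}
holds, and
\begin{equation}\label{linelimit}
\lim_{\e\to0}s(L_\e)=[D]\,s(L)s(L')+s(L').
\end{equation}
\end{lma}

\begin{proof}
Put $a=c(L)$, $b=c(L')$, $t=|\sigma|^2$, $u=\log t$ and $\Phi=tb+\e a$. Both
sides of \eqref{key} are smooth, so we may compute where $t>0$. There
$dd^cu=a-b$. Since $a$ and $b$ are $d$- and $d^c$-closed, the chain rule gives
\begin{align*}
dd^c\log\Phi&=\frac{tb(a-b)}{\Phi}+\frac{\e t\,ab}{\Phi^2}\,du\w d^cu,\\
c(L_\e)=a-dd^c\log(t+\e)&=\frac{\Phi}{t+\e}-\frac{\e t}{(t+\e)^2}\,du\w d^cu .
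\end{align*}
As $(du\w d^cu)^2=0$, inverting the second line yields
$$
s(L_\e)=\frac{t+\e}{\Phi}+\frac{\e t}{\Phi^2}\,du\w d^cu
=\frac1a+\frac{t(a-b)}{a\Phi}+\frac{\e t}{\Phi^2}\,du\w d^cu
=\frac1a+\frac{dd^c\log\Phi}{ab},
$$
which is \eqref{key}. With $\chi=t/(t+\e)\in[0,1]$ we have
$$
\log\Phi=\log(t+\e)+\log\big(\chi b+(1-\chi)a\big),
$$
and the last term is a polynomial in $\chi$ with smooth coefficients. By
dominated convergence, $\log\Phi\to u+\log b$ in $L^1_{\rm loc}$. Since
$dd^c\log b=0$, \eqref{linelimit} follows from \eqref{key} and \eqref{pls}.
\end{proof}

Now let $\phi\colon L\to F$ be a morphism from a line bundle to a Hermitian
vector bundle over an analytic space $V$, and assume that its zero set $V'$ is
nowhere dense.

\begin{df}
A \emph{model} for $\phi$ is a modification $\pi\colon Y\to V$ together with a
line subbundle $L'\subset\pi^*F$ that contains $\phi(L)$. We give $L'$ the
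induced metric, write $\sigma\colon L\to L'$ for the morphism defined by
$\phi$, and let $D$ be its divisor. Thus $|D|=\pi^{-1}V'$.
\end{df}

One model is always at hand. In the analytic set
$\{(y,\ell)\in\Pk(F);\ \phi(L_y)\subset\ell\}$, let $Y$ be the union of the
irreducible components that do not lie over $V'$, and let $L'$ be the
tautological bundle. We call this model the \emph{graph} of $\phi$; it is the
blow-up of $V$ along $\phi$.

\begin{lma}\label{residue}
If $V$ is a connected manifold, then $\mathring M^\phi=\pi_*\big([D]\,s(L')\big)$
for every model.
\end{lma}

\begin{proof}
Let $\eta=-c_1(L')$. On $Y$, the section $f$ in \eqref{rec} is a section of
$L'$ with divisor $D$, so $dd^c\log|f|^2=[D]+\eta$. Suppose that
$\1_{V\setminus V'}T_{k-1}=\pi_*\eta^{k-1}$, as is true for $k=1$. Then
$$
T_k=\pi_*dd^c\big(\log|f|^2\eta^{k-1}\big)=\pi_*\big([D]\eta^{k-1}\big)+\pi_*\eta^k .
$$
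The first term is supported on $V'$ and the second has no mass there. This
completes the induction, and it remains to sum over $k$.
\end{proof}

Let $\zeta$ denote the Fubini--Study form on $\Pk^{n-1}$.

\begin{lma}\label{mult}
Let $V$ be irreducible, $\tau\colon V\to X$ proper, and $x\in X$. There is an
effective cycle $C$, possibly zero, on the compact set
$\tau^{-1}(x)\times\Pk^{n-1}$ such that
$$
\mult_x\tau_*\gamma=\int_C\frac{\gamma}{1-\zeta}
$$
for every smooth $(d,d)$-form $\gamma$ on $V$. In particular, this number
vanishes if $\dim\tau^{-1}(x)<d$.
\end{lma}

\begin{proof}
If $\tau(V)=\{x\}$, take $C=V\times\{\text{a point}\}$. Otherwise shrink $X$ to
a coordinate neighborhood of $x$, and regard $z\circ\tau$ as a morphism between
trivial bundles of ranks $1$ and $n$ with trivial metrics. Let
$\pi\colon Y\to V$ be its graph, so that $Y\subset V\times\Pk^{n-1}$, and let
$C$ be the divisor. Here
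$$
s(L)=1,\qquad s(L')=\frac1{1-\zeta},\qquad
s(L_\e)=\sum_j\big(dd^c\log(|z\circ\tau|^2+\e)\big)^j .
$$
By \eqref{linelimit}, the limit \eqref{multdef} for $\mu=\tau_*\gamma$ is the
direct image of the top degree part of $\gamma\,[C]\,s(L')+\gamma\,s(L')$. The
first term is concentrated over $x$ and the second has no mass there. This
proves the formula. Finally, a $(d,d)$-form vanishes on an analytic set of
dimension less than $d$.
\end{proof}

\section{The current $M^g$ and the main result}\label{def}

Let $g\colon E\to F$ be a morphism of Hermitian vector bundles over $X$, and
let $r\ge1$ be the rank of $E$. Let $Z_0$ be the set where the rank of $g$ is
less than its maximum. Then $Z=Z_0$ if $g$ is generically injective, and $Z=X$
otherwise. Over $\Pk(E)$, the restriction of $g$ to the tautological bundle is
a morphism $G\colon L\to F$, whose zero set projects onto $Z$. As in
\cite[Section~4]{A} we set
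$$
M^g=p_*\big(s(L)\,\mathring M^G\big),
$$
and $M^g_k$ denotes the component of bidegree $(k,k)$. Two morphisms
$g\colon E\to F$ and $g'\colon E\to F'$ are called \emph{comparable} if, locally
on $X$, each of $|g\alpha|$ and $|g'\alpha|$ is at most a constant times the
other for all $\alpha\in E$.

\begin{thm}[{\cite[Theorem~4.4]{A}}]\label{full}
The current $M^g$ has the following properties.
\begin{enumerate}
\item[(o)] Each $M^g_k$ is a generalized cycle and is smooth outside $Z_0$. It
is positive when the metrics of $E$ and $F$ are trivial.
\item[(i)] The form $\1_{X\setminus Z}s(\im g)$ is locally integrable and closed
on $X$, and \eqref{main} holds with a form $W^g$ of logarithmic type along
$Z_0$.
\item[(ii)] The formation of $M^g$ commutes with restriction to open sets.
\item[(iii)] $\nu_*M^{\nu^*g}=M^g$ for every smooth modification
$\nu\colon\widetilde X\to X$.
\item[(iv)] $M^{i\circ g}=M^g$ for every isometric embedding $i\colon F\to F'$.
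\item[(v)] $M^{g\oplus g'}=s(\im g')\,M^g$ whenever $g'\colon E'\to F'$ is
injective at every point.
\item[(vi)] Every $\mult_xM^g_k$ is a non-negative integer.
\item[(vii)] Comparable morphisms give the same numbers $\mult_xM^g_k$.
\item[(viii)] In exactly one way, $M^g_k=\sum_j\beta^k_j[Z^k_j]+N^g_k$, where
the $Z^k_j$ are distinct irreducible analytic sets of codimension $k$, the
$\beta^k_j$ are positive integers, and $N^g_k$ is a closed current supported on
$Z$ with multiplicity zero outside an analytic set of codimension at least
$k+1$. The union of all the $Z^k_j$ is $Z$.
\end{enumerate}
\end{thm}

\section{Proof of Theorems \ref{intro} and \ref{full}}\label{proofs}

If $g\equiv0$, then $M^g=s(E)$ and $Z=X$. We can take $W^g=0$, and $M^g_0=[X]$,
while the other components are smooth and have multiplicity zero. All parts but
(v) are then clear, and Section~\ref{sums} covers this case as well. Elsewhere
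we assume that $g\not\equiv0$.

Let $\pi\colon Y\to\Pk(E)$ be a model for $G$, and put $q=p\circ\pi$,
$\omega=-c_1(L)$ and $\eta=-c_1(L')$. Lemma~\ref{residue} gives
\begin{equation}\label{blow}
M^g=q_*\big([D]\,s(L)s(L')\big).
\end{equation}
Write $D=\sum m_iD_i$ with $D_i$ irreducible. As $\dim D_i=n+r-2$, this says
that
\begin{equation}\label{blowk}
M^g_k=\sum_im_i\,q_*\big([D_i]\gamma_k\big),\qquad
\gamma_k=\sum_{j=0}^{k+r-2}\omega^j\eta^{k+r-2-j}.
\end{equation}
When the model is the graph, $Y$ is a subvariety of $\Pk(E)\times_X\Pk(F)$. On
each fibre $\Pk(E_x)\times\Pk(F_x)$ the forms $\omega$ and $\eta$ are then the
Fubini--Study forms of the two factors, whatever the metrics are.

\subsection{Proof of Theorem~\ref{intro}}\label{formula}
We have $q_*s(L)=p_*s(L)=s(E)$, and we claim that
\begin{equation}\label{image}
q_*s(L')=\1_{X\setminus Z}\,s(\im g).
\end{equation}
The left-hand side is closed and locally integrable, so it suffices to check
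this over $X\setminus Z_0$. There $L'\subset\im g$ outside $|D|$, and hence
everywhere by continuity. So $q$ factors through a proper mapping $\psi$ from
$Y$ to $\Pk(\im g)$, and $L'$ is the pullback of the tautological bundle. If
$g$ is generically injective, then $\psi$ is a modification, $\psi_*1=1$, and
we get $s(\im g)$. If not, then $\dim Y>\dim\Pk(\im g)$, so $\psi_*1=0$, while
$Z=X$. This proves \eqref{image}.

Applying $q_*$ to \eqref{pls} and using \eqref{blow}, we obtain \eqref{main}
with the locally integrable form
$$
W^g=q_*\big(\log|\sigma|^2\,s(L)s(L')\big).
$$
It does not depend on the model, since the integrand is integrable and, outside
$|D|$, is the pullback of a fixed form on $\{G\ne0\}$. Over $X\setminus Z$ that
form is smooth on $\Pk(E)$, so $W^g$ is smooth there. \qed

\subsection{Proof of (o) and (i)}\label{logtype}
For (i) it remains to show that $W^g$ is of logarithmic type along $Z_0$. To
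this end we choose a model that is a projective bundle. Let $\rho\ge1$ be the
maximal rank of $g$, and consider the analytic set
$$
\{(x,\ell,K);\ g(K)\subset\ell\}\subset\Pk(F)\times_X\Gr_{r-\rho+1}(E).
$$
If $x\notin Z_0$, then $K$ is too large to lie in the kernel of $g$, so
$\ell\subset\im g$ and $K=g^{-1}\ell$. Hence the part $S_0$ over
$X\setminus Z_0$ is a copy of $\Pk(\im g)$, and its closure is an irreducible
component. The closure carries tautological bundles $K\subset E$ and
$L'\subset F$, and the morphism $g|_K\colon K\to L'$ has no zeros on $S_0$.

By (H) the closure has a smooth modification $S$, unchanged over $S_0$, on which
locally $g|_K=w_1^{k_1}\cdots w_N^{k_N}\lambda$ with coordinates $w_j$ and a
nowhere vanishing $\lambda$. The projection $h\colon S\to X$ is proper, and it
is a submersion over $X\setminus Z_0$. The natural mapping $\Pk(K)\to\Pk(E)$ is
proper, and it is biholomorphic over $\{x\notin Z_0,\ g\alpha\ne0\}$, where
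necessarily $\ell=[g\alpha]$. Thus $Y=\Pk(K)$, with $L'$, is a model, and
$$
W^g=h_*\Gamma,\qquad \Gamma=s(L')\int_{\Pk(K)/S}\log|\sigma|^2\,s(L).
$$
In local frames for $K$ and $L'$ in which $\lambda(\alpha)=\alpha_1$ we have
$$
\log|\sigma|^2=\sum_jk_j\log|w_j|^2+\log\frac{|\alpha_1|^2}{\sum_j|\alpha_j|^2}
+\text{a smooth function}.
$$
The middle term is integrable on the fibre and does not depend on the point of
$S$. Differentiation under the integral sign shows that it contributes a smooth
form. Therefore
$$
\Gamma=\sum_jk_j\log|w_j|^2\,s(K)s(L')+\text{a smooth form}.
$$
On $S_0$ no $w_j$ occurs, so $\Gamma$ is smooth there and $W^g$ is smooth
outside $Z_0$. This proves (i).

By \eqref{main}, $M^g$ is also smooth outside $Z_0$. Desingularizing the $D_i$
in \eqref{blowk} exhibits $M^g_k$ as a generalized cycle. For trivial metrics,
$\omega$ and $\eta$ are pullbacks of Fubini--Study forms, so \eqref{blowk} is
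positive. This proves (o).

\subsection{Proof of (ii), (iii) and (iv)}
The definition of $M^g$ is local on $X$, and it involves $F$ only through the
norms $|g\alpha|$. This gives (ii) and (iv). The mapping
$\Pk(\nu^*E)\to\Pk(E)$ is a modification. So a model for the morphism defined by
$\nu^*g$ is also a model for $G$, with the same $L$, $L'$ and $D$, and (iii)
follows from \eqref{blow}.

\subsection{Proof of (v)}\label{sums}
Let $E_\e$ be $E$ with the squared norm $|g\alpha|^2+\e|\alpha|^2$. On $Y$ it
induces the metric of $L_\e$, so $s(E_\e)=q_*s(L_\e)$. By \eqref{linelimit},
\eqref{blow} and \eqref{image},
\begin{equation}\label{limit}
\lim_{\e\to0}s(E_\e)=M^g+\1_{X\setminus Z}\,s(\im g).
\end{equation}
This also holds if $g\equiv0$, since then $s(E_\e)=s(E)$.

For the morphism $g\oplus g'$ we have $(E\oplus E')_\e=E_\e\oplus E'_\e$. As
$g'$ is injective, $s(E'_\e)\to s(\im g')$ in $C^\infty$. Thus \eqref{whitney}
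and \eqref{limit} give
$$
M^{g\oplus g'}+\1_{X\setminus Z}\,s(\im g\oplus\im g')
=\big(M^g+\1_{X\setminus Z}\,s(\im g)\big)\,s(\im g').
$$
The terms with $\1_{X\setminus Z}$ cancel by \eqref{whitney}, and (v) follows.

\subsection{Proof of (vi) and (vii)}
Apply Lemma~\ref{mult} to the finitely many $D_i$ that meet $q^{-1}(x)$. We get
an effective cycle $C_x$ on $q^{-1}(x)\times\Pk^{n-1}$, independent of all
metrics, such that
\begin{equation}\label{degree}
\mult_xM^g_k=\int_{C_x}\frac{\gamma_k}{1-\zeta}.
\end{equation}
If the model is the graph, then $C_x$ is a cycle in
$\Pk(E_x)\times\Pk(F_x)\times\Pk^{n-1}$ and \eqref{degree} is a sum of some of
its multidegrees. This proves (vi).

Now let $g$ and $g'$ be comparable, and let $Y$ be the graph associated with
$(g,g')\colon E\to F\oplus F'$. For vectors $(v,v')\in L'$, the norms $|v|$ and
$|v'|$ are comparable outside $|D|$, and hence everywhere by continuity. So the
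two projections embed $L'$ as a subbundle of $F$ and of $F'$. Thus $Y$ serves
as a model for both $g$ and $g'$, with the same $\sigma$, $D$ and $C_x$. Only
the metric on $L'$ differs. The two forms $\gamma_k$ therefore differ by an
exact form, and (vii) follows from \eqref{degree} and Stokes' theorem.

\subsection{Proof of (viii)}
We use the graph. By (R) the sets $Z_i=q(D_i)$ are irreducible and analytic.
They form a locally finite family with union $q(|D|)=Z$. Fix $k$, and put
$d=k+r-2$ and $\mu_i=q_*([D_i]\gamma_k)$. The generic fibre of $D_i\to Z_i$ has
dimension $\codim Z_i+r-2$. There are three cases.

If $\codim Z_i>k$, then test forms of bidegree $(n-k,n-k)$ vanish on $Z_i$, so
$\mu_i=0$.

If $\codim Z_i=k$, then $\mu_i=c_i[Z_i]$ by (S). By Fubini's theorem, $c_i$ is
the integral of $\gamma_k$ over a generic fibre. This fibre is a non-empty
$d$-dimensional subvariety of $\Pk(E_x)\times\Pk(F_x)$, and $c_i$ is the sum of
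all its bidegrees. Hence $c_i$ is a positive integer.

If $\codim Z_i<k$, let $A$ be the set of points of $D_i$ at which the fibre has
dimension at least $d$. It is analytic by (R). It is not all of $D_i$, since
the generic fibre has dimension less than $d$, so $\dim A\le n+r-3$. The fibres
of $A\to X$ have dimension at least $d$ at every point. Therefore
$$
\dim q(A)\le n+r-3-d=n-k-1 .
$$
By Lemma~\ref{mult}, $\mult_x\mu_i=0$ for $x\notin q(A)$.

In view of \eqref{blowk} we obtain the required decomposition
$$
M^g_k=\sum_{\codim Z_i=k}m_ic_i[Z_i]+\sum_{\codim Z_i<k}m_i\mu_i ,
$$
after collecting equal sets $Z_i$. Each $Z_i$ occurs in the first sum for
$k=\codim Z_i$, so the $Z^k_j$ have union $Z$. Finally, in any decomposition as
in (viii), the coefficient of an irreducible set of codimension $k$ is the
multiplicity of $M^g_k$ at a generic point of that set. This gives uniqueness
and completes the proof of Theorem~\ref{full}. \qed

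\section{An example and a remark}\label{examples}

\begin{ex}
Let $g$ be the diagonal matrix with entries $x_1,x_2$ on $\C^2$, with trivial
metrics. The current $M^g$ is computed in \cite[Section~11]{A} by means of
Monge--Amp\`ere products. The graph is the hypersurface
$x_1\alpha_1v_2=x_2\alpha_2v_1$ in $\C^2\times\Pk^1_\alpha\times\Pk^1_v$, and
$$
D=\{x_1=\alpha_2=0\}+\{x_2=\alpha_1=0\}+\{x_1=x_2=0\}.
$$
Here $\gamma_1=\omega+\eta$ and $\gamma_2=\omega\eta$, so \eqref{blowk} gives
$M^g_1=[x_1=0]+[x_2=0]$ and $M^g_2=[0]$. The same result follows from
\eqref{limit}, since $s(E_\e)=\prod_j\big(1+dd^c\log(|x_j|^2+\e)\big)$.
\end{ex}

\begin{remark}
Multidegrees do not depend on metrics. So \eqref{degree} also shows that the
multiplicities of $M^g_k$, and with them the cycles in (viii), are independent
of the metrics on $E$ and $F$. The proof of (viii) identifies the $Z^k_j$ as
the images of the components of the exceptional divisor, in agreement with
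\cite[Section~10]{A}.
\end{remark}

\end{document}
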